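\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Sharp $A_p$ bounds for the Carleson operator]
{Sharp $A_p$ bounds for the Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of the Carleson operator on $L^p(w)$ is at most a
multiple of the $A_p$ characteristic of $w$ for all $3\le p<\infty$. This
is best possible, and it replaces the previously known exponent $p/(p-1)$
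by $1$. We also prove the weak type bound with exponent
$\max\big(1,\frac1p+\frac1{p-1}\big)$ for all $1<p<\infty$. It is sharp for
$p\ge(3+\sqrt5)/2$, and lowering the exponent for any smaller $p$ would
improve Hunt's unweighted estimate near $L^1$.
\end{abstract}

\maketitle

\section{Introduction}
For a weight $w$ on the real line and $1<p<\infty$, set
$$
\|w\|_{A_p}=\sup_I\left(\frac1{|I|}\int_Iw\right)
\left(\frac1{|I|}\int_Iw^{-\frac1{p-1}}\right)^{p-1},
$$
with $I$ running over all bounded intervals. The Carleson operator is
$$
\C f(x)=\sup_{\xi\in\R}|T_\xi f(x)|,\qquad
T_\xi f(x)=\text{p.v.}\int_\R\frac{e^{i\xi(x-y)}}{x-y}f(y)\,dy.
$$
It is bounded on $L^p$ by the theorems of Carleson \cite{C} and Hunt
\cite{Hu}, and on $L^p(w)$, $w\in A_p$, by a theorem of Hunt and Young
\cite{HY} (see also \cite{GMS}).

The basic quantitative problem is to find how the norm of $\C$ depends on
$\|w\|_{A_p}$, and in particular to decide whether
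\begin{equation}\label{conj}
\|\C\|_{L^p(w)}\le c(p)\|w\|_{A_p}^{\max\big(1,\frac1{p-1}\big)}.
\end{equation}
This is the estimate obeyed by the Hilbert transform (Petermichl \cite{P})
and by every Calder\'on--Zygmund operator (Hyt\"onen \cite{Hy}). Since $\C$
dominates the Hilbert transform, no smaller exponent is possible \cite{B}.

The problem was taken up by Di Plinio and Lerner \cite{DL}. They obtained a
linear bound in terms of $\|w\|_{A_q}$ for $q<p$. For the full class $A_p$
they proved, up to a logarithmic factor, that
\begin{equation}\label{old}
\|\C\|_{L^p(w)}\le c(p)\|w\|_{A_p}^{\frac1{p-1}+\max\big(1,\frac1{p-1}\big)}.
\end{equation}
The extra factor is removed by the work of Di Plinio and Fragkos \cite{DF}.
To our knowledge, (\ref{old}) is the best available estimate, and the
optimal exponent has not been known for any $p$.

The loss in (\ref{old}) arises as follows. The operator $\C$ is dominated
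by a sparse sum of $L^r$ averages, $r>1$, with a constant of order
$r'=r/(r-1)$. For a general $A_p$ weight one has to take $r'$ of order
$\|w\|_{A_p}^{1/(p-1)}$.

Our starting point is Lerner's paper \cite{L1}. Developing ideas of
Cruz-Uribe, Martell and P\'erez \cite{CMP}, he reduced the intrinsic square
function to a sparse sum of \emph{squared} averages. On $L^3(w)$ this costs
only $\|w\|_{A_3}^{1/2}$. A second factor $\|w\|_{A_3}^{1/2}$ can therefore
be lost elsewhere, and in this way he obtained the sharp bound for
convolution singular integrals when $p\ge3$. For $p=3$ the constant $r'$ has
exactly the size $\|w\|_{A_3}^{1/2}$. We show that it can be moved from the
linear sparse sum to the quadratic one, which gives the following result.

\begin{theorem}\label{strong}
Estimate (\ref{conj}) holds for all $3\le p<\infty$. More generally,
$$
\|\C\|_{L^p(w)}\le c(p)\|w\|_{A_p}^{\max\big(1,\frac2{p-1}\big)}
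\quad(1<p<\infty).
$$
\end{theorem}

This improves (\ref{old}) for every $p>2$ and coincides with it for
$p\le 2$. We do not decide whether (\ref{conj}) holds for $1<p<3$.

Let us describe what is new in the proof. For $1<r\le2$ we construct a
sparse family $\Sp$ such that, with $a_Q$ the $L^r$ average of $|f|$ over
$3Q$,
\begin{equation}\label{intro}
\C f\le c\sum_{Q\in\Sp}a_Q\chi_Q
+c\,q\,r'\Big(\sum_{Q\in\Sp}a_Q^q\chi_Q\Big)^{1/q}\qquad(1\le q<\infty).
\end{equation}
The usual construction takes the supremum over $\xi$ separately in each
generation of $\Sp$ and pays $r'$ every time. However, in $T_\xi f(x)$ the
frequency is the same in all generations. The variation norm Carleson
theorem implies that, once $\xi$ has made a large contribution, it is close
to a member of a finite list whose length is exponential in $r'$. For a
fixed frequency the later contributions have exponential tails, so the
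supremum over the list costs only the logarithm of its length. Moreover,
this cost is shared by all later generations with comparable averages.

The same construction gives more for the weak type.

\begin{theorem}\label{weak}
For all $1<p<\infty$,
$$
\|\C\|_{L^p(w)\to L^{p,\infty}(w)}\le
c(p)\|w\|_{A_p}^{\max\big(1,\frac1p+\frac1{p-1}\big)}.
$$
For $p\ge\frac{3+\sqrt5}2$ the exponent equals $1$ and is best possible.
\end{theorem}

For $p=2$ the exponent is $3/2$, while (\ref{old}) gives $2$. We show in
Proposition \ref{barrier} that a smaller exponent for a single
$p<\frac{3+\sqrt5}2$ would lower the power of the logarithm in Hunt's
restricted weak type estimate.

Several of our tools are borrowed. The stopping time argument is the form
of the local mean oscillation decomposition developed by Lacey \cite{La}
and Lerner \cite{L2}. The choice of $r$ follows \cite{DL}. The principle
that a maximum of $N$ singular integrals costs a power of $\log N$ appears,
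for instance, in \cite{GHS,KL}. To carry it through many generations we use
multiplicative weights, as in \cite{LW}.

\section{Modulated Hilbert transforms}
In Sections 2--4 the functions $f$ and $g$ are bounded and compactly
supported, and $c$ denotes absolute constants. We write
$$
\av{g}{r,I}=\left(\frac1{|I|}\int_I|g|^r\right)^{1/r},\qquad
Mg(x)=\sup_{I\ni x}\av{g}{1,I}.
$$
The interval concentric with $I$ and three times as long is denoted by $3I$.

If the principal value $T_0g(x)$ exists, then so does $T_\xi g(x)$ for
every $\xi$. With $\widehat g(\zeta)=\int g(y)e^{-i\zeta y}dy$ we have
\begin{equation}\label{diff}
T_\xi g(x)-T_\eta g(x)=i\int_\eta^\xi\widehat g(\zeta)e^{i\zeta x}\,d\zeta.
\end{equation}
Define
$$
\V g(x)=\sup_{N,\ \xi_0<\dots<\xi_N}
\Big(\sum_{j=1}^N|T_{\xi_j}g(x)-T_{\xi_{j-1}}g(x)|^3\Big)^{1/3}
$$
and
$$
T^*_\xi g(x)=\sup_{\delta>0}
\left|\int_{|x-y|>\delta}\frac{e^{i\xi(x-y)}}{x-y}g(y)\,dy\right|.
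$$

We need three known estimates. The first two are usually stated for partial
Fourier integrals, and (\ref{diff}) puts them in the present form. The
theorem of Di Plinio and Fragkos \cite{DF} says that
\begin{equation}\label{df}
|\{\C g>\lambda\}|\le\left(\frac{c\,s'\|g\|_{L^s}}{\lambda}\right)^s
\qquad(1<s\le2,\ \lambda>0).
\end{equation}
A special case of the variation norm Carleson theorem of Oberlin, Seeger,
Tao, Thiele and Wright \cite{OSTTW} is
\begin{equation}\label{var}
\|\V g\|_{L^2}\le c\|g\|_{L^2}.
\end{equation}
Finally, there is an absolute $\kappa>0$ such that, if $g\ne0$ is supported
in an interval $I$, then
\begin{equation}\label{exp}
\int_I\exp\left(\kappa\frac{T^*_\xi g(x)}{Mg(x)}\right)dx\le c|I|
\qquad(\xi\in\R).
\end{equation}
This is Karagulyan's inequality \cite{K} (see also \cite{OPR}) for the
maximal Hilbert transform, applied to $e^{-i\xi y}g(y)$.

\begin{lemma}\label{tail}
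Let $P$ be an interval and let $z\in P$ be a point where $T_0g$ exists. Set
$\theta(\xi)=|T_\xi(g\chi_{\R\setminus3P})(z)|$. There is an absolute
constant $c_0$ such that for all $\xi\in\R$ and $x\in P$,
\begin{align}
|T_\xi(g\chi_{\R\setminus3P})(x)|&\le\theta(\xi)+c_0Mg(z),\label{t1}\\
\theta(\xi)&\le T_\xi^*g(z)+c_0Mg(z),\label{t2}\\
\theta(\xi)&\le\sup_{|\eta-\xi|\le1/|P|}|T_\xi g(z)-T_\eta g(z)|+c_0Mg(z).
\label{t3}
\end{align}
\end{lemma}

\begin{proof}
Call a function of $y$ negligible if its modulus is at most
$c|P|(|P|+|z-y|)^{-2}$. The integral of such a function against $|g|$ is at
most $cMg(z)$.

The factor $e^{i\xi x}$ does not affect the left-hand side of (\ref{t1}),
and $\big(\frac1{x-y}-\frac1{z-y}\big)\chi_{\R\setminus3P}(y)$ is
negligible. This gives (\ref{t1}). The function
$$
\frac{\chi_{\R\setminus3P}(y)-\chi_{\{|z-y|>|P|\}}(y)}{z-y}
$$
is supported in $\{|P|\le|z-y|\le2|P|\}$. Hence it is negligible, which
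gives (\ref{t2}).

Let $\varphi(t)=\frac{\sin t}t$. The mean value of $T_\xi g(z)-T_\eta g(z)$
over $|\eta-\xi|\le1/|P|$ equals
$$
\int_\R\frac{e^{i\xi(z-y)}}{z-y}
\left(1-\varphi\Big(\frac{z-y}{|P|}\Big)\right)g(y)\,dy.
$$
Since $|1-\varphi(t)-\chi_{\{|t|>1\}}|\le\min(t^2,1/|t|)$, this kernel
differs by a negligible function from the kernel defining $\theta(\xi)$.
This proves (\ref{t3}).
\end{proof}

\section{Counting frequencies}
By (\ref{t3}), $\theta(\xi)$ can be large only if the function
$\eta\mapsto T_\eta g(z)$ makes a jump near $\xi$. We now estimate the
number of jumps.

\begin{lemma}\label{count}
There is an absolute constant $L\ge1$ with the following property. Let
$1<r\le2$, and let $g$ be supported in $3Q$ with $\av{g}{r,3Q}\le1$. Then
there is a set $E\subset Q$, $|E|\le|Q|/16$, such that for
$z\in Q\setminus E$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
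\item $T_0g(z)$ exists, $Mg(z)\le L$ and $\C g(z)\le Lr'$;
\item for each integer $n\ge1$, any family of pairwise disjoint intervals
$[\xi,\eta]$ satisfying
\begin{equation}\label{jump}
|T_\xi g(z)-T_\eta g(z)|>3Lr'2^{-n}
\end{equation}
has at most $2^{12nr'}$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=(1+r)/2$. Then $s'=2r'-1$ and $s'(r-s)=s$. Set $\Lambda_n=4^{ns'}$,
$$
b_n=g\chi_{\{|g|>\Lambda_n\}}\quad\text{and}\quad h_n=g-b_n.
$$
We have $\|h_n\|_{L^2}^2\le3\Lambda_n^2|Q|$ and
$$
\|b_n\|_{L^s}^s\le\Lambda_n^{s-r}\|g\|_{L^r}^r\le3\cdot4^{-ns}|Q|.
$$
Hence, for large $L$, estimates (\ref{df}) and (\ref{var}) yield
$$
|\{\C b_n>Lr'2^{-n}\}|+|\{\V h_n>L2^n\Lambda_n\}|\le\frac{c}{L}2^{-n}|Q|.
$$
Also, by (\ref{df}) and the weak type $(1,1)$ of $M$,
$$
|\{\C g>Lr'\}|+|\{Mg>L\}|\le\frac cL|Q|.
$$
Let $E$ consist of the points of $Q$ lying in one of these sets, together
with the null set where $T_0g$ or some $T_0b_n$ fails to exist. Fix $L$ so
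large that $|E|\le|Q|/16$. Then (i) holds.

If $z\in Q\setminus E$ and (\ref{jump}) holds, then
$$
|T_\xi h_n(z)-T_\eta h_n(z)|>3Lr'2^{-n}-2\C b_n(z)\ge L2^{-n}.
$$
Therefore the number of intervals in (ii) does not exceed
$$
\left(\frac{\V h_n(z)}{L2^{-n}}\right)^3\le(4^n\Lambda_n)^3
=2^{6n(1+s')}=2^{12nr'}. \qedhere
$$
\end{proof}

\section{A sparse decomposition}
Given a half-open interval $Q$, let $\D(Q)$ be the collection consisting of
$Q$ and the half-open intervals obtained from it by repeated bisection. A
family $\Sp\subset\D(Q_0)$ is called sparse if there are pairwise disjoint
sets $E_Q\subset Q$, $Q\in\Sp$, with $|E_Q|\ge|Q|/2$.

By a mass distribution we mean a function $\mu:\R\to[0,1]$ with
$\sum_{\eta\in\R}\mu(\eta)\le1$. It will record the frequencies met in
earlier generations. The next lemma describes one generation.

\begin{lemma}\label{step}
There are absolute constants $K\ge1$ and $\gamma>0$ with the following
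property. Let $1<r\le2$, let $g$ be supported in $3Q$ with
$0<\av{g}{r,3Q}\le1$, and let $\mu$ be a mass distribution. Then there are
pairwise disjoint intervals $P\in\D(Q)$, of total length at most $|Q|/2$,
such that
\begin{equation}\label{off}
\C g\le Kr'\quad\text{a.e. on }Q\setminus\textstyle\bigcup P.
\end{equation}
Moreover, for each $P$ there are a function $\theta_P:\R\to[0,Kr']$ and a
mass distribution $\mu_P$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $|T_\xi(g\chi_{\R\setminus3P})(x)|\le\theta_P(\xi)+K$ for all
$x\in P$ and all $\xi$;
\item $|\theta_P(\xi)-\theta_P(\eta)|\le3|Q||\xi-\eta|$ for all $\xi,\eta$;
\item $\mu_P(\eta)\ge K^{-1}e^{\gamma\theta_P(\eta)}\mu(\eta)$ for all
$\eta$;
\item if $\theta_P(\xi)>K(1+r'2^{-n})$ for an integer $n\ge1$, then there
is $\eta$ with $|\eta-\xi|\le3/|P|$ and $\mu_P(\eta)\ge2^{-13nr'}$.
\end{enumerate}
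\end{lemma}

\begin{proof}
Take $L$ and $E$ from Lemma \ref{count}. Set $\gamma=\kappa/L$ and
$$
\Phi(x)=\sum_\eta\mu(\eta)\exp\big(\gamma T^*_\eta g(x)\big).
$$
Since $Mg\le L$ on $Q\setminus E$, (\ref{exp}) gives
$\int_{Q\setminus E}\Phi\le c_1|Q|$ with an absolute constant $c_1$. Thus
the set
$$
\Omega=E\cup\{x\in Q\setminus E:\Phi(x)>16c_1\}
$$
has measure at most $|Q|/8$.

Let the intervals $P$ be the maximal members of $\D(Q)$ satisfying
$|P\cap\Omega|>|P|/4$. Their total length is at most
$4|\Omega|\le|Q|/2$. They cover $\Omega$ up to a null set, so (\ref{off})
holds with any $K\ge L$. None of them equals $Q$, and so by maximality
$|P\cap\Omega|\le|P|/2$. Choose $z_P\in P\setminus\Omega$ and define
$$
\theta_P(\xi)=|T_\xi(g\chi_{\R\setminus3P})(z_P)|.
$$
By (\ref{t3}), $\theta_P\le2Lr'+c_0L$. Property (i) follows from
(\ref{t1}). Property (ii) follows from (\ref{diff}), because
$\|g\|_{L^1}\le3|Q|$. Also, by (\ref{t2}),
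\begin{equation}\label{Z}
\sum_\eta e^{\gamma\theta_P(\eta)}\mu(\eta)\le e^{\gamma c_0L}\Phi(z_P)
\le Z,\qquad Z=16c_1e^{\kappa c_0}.
\end{equation}

For $n\ge1$ consider
$$
U_n=\{\xi:\theta_P(\xi)>c_0L+3Lr'2^{-n}\}.
$$
By (\ref{t3}), each $\xi\in U_n$ is an endpoint of an interval of length at
most $1/|P|$ satisfying (\ref{jump}) at $z_P$. Points at mutual distances
at least $3/|P|$ give disjoint intervals, so $U_n$ contains at most
$2^{12nr'}$ such points. Let $\Xi_n$ be a maximal $3/|P|$-separated subset
of $U_n$. Every point of $U_n$ lies within $3/|P|$ of $\Xi_n$. Now set
$$
\mu_P=\frac1{2Z}e^{\gamma\theta_P}\mu+\sum_{n\ge1}2^{-13nr'}\chi_{\Xi_n}.
$$
By (\ref{Z}), and since $r'\ge2$, the total mass of $\mu_P$ is at most
$\frac12+\sum_{n\ge1}2^{-nr'}<1$. All the assertions now hold with
$K=\max(2Z,(c_0+3)L)$.
\end{proof}

Fix $f$ and $1<r\le2$, and write $a_Q=\av{f}{r,3Q}$. We say that $Q$ has
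level $m\in\mathbb Z$ if $2^{m-1}<a_Q\le2^m$. Given a sparse family $\Sp$,
let $J_m(x)$ be the number of its intervals of level $m$ containing $x$.
Define
$$
\A_qf=\Big(\sum_{Q\in\Sp}a_Q^q\chi_Q\Big)^{1/q}\quad\text{and}\quad
\B f=\sum_{m\in\mathbb Z}2^m\log(1+J_m).
$$

\begin{theorem}\label{main}
Let $1<r\le2$ and let $f$ be supported in $Q_0$. There is a sparse family
$\Sp\subset\D(Q_0)$ such that
$$
\C f(x)\le c\big(\A_1f(x)+r'\B f(x)\big)\quad\text{for a.e. }x\in Q_0.
$$
\end{theorem}

\begin{proof}
We build $\Sp$ generation by generation, starting from $Q_0$. Suppose that
$Q$ has been selected. If $a_Q=0$, then $Q$ has no children. Otherwise, let
$m$ be its level. Apply Lemma \ref{step} to $g=2^{-m}f\chi_{3Q}$ with the
following choice of $\mu$. If no strict ancestor of $Q$ in $\Sp$ has level
$m$, take $\mu=0$. If there are such ancestors, let $R$ be the smallest one
and take $\mu=\mu_{P'}$, where $P'$ is the child of $R$ containing $Q$.

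The intervals $P$ provided by the lemma are the children of $Q$, and each
of them comes with its $\theta_P$ and $\mu_P$. The resulting family is
sparse, with $E_Q=Q\setminus\bigcup P$. The $k$-th generation has total
length at most $2^{-k}|Q_0|$.

Thus, for a.e. $x\in Q_0$, the intervals of $\Sp$ containing $x$ form a
finite chain $Q_0\supset Q_1\supset\dots\supset Q_l$, and
$$
f=\sum_{k=0}^{l-1}f\chi_{3Q_k\setminus3Q_{k+1}}+f\chi_{3Q_l}.
$$
Let $m_k$ be the level of $Q_k$, $k<l$. By (\ref{off}) and property (i),
for a.e. $x$ and all $\xi$,
\begin{equation}\label{chain}
|T_\xi f(x)|\le\sum_{k=0}^{l-1}2^{m_k}\big(\theta_{Q_{k+1}}(\xi)+K\big)
+2Kr'a_{Q_l}.
\end{equation}
The last term is at most $cr'\B f(x)$.

Fix $\xi$ and $m$. Let $R_1\supset\dots\supset R_J$ be the intervals of
level $m$ among $Q_0,\dots,Q_{l-1}$, and assume that $J\ge1$. Let $P_j$ be
the child of $R_j$ containing $x$, and set $t_j=\theta_{P_j}(\xi)$. We
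claim that
\begin{equation}\label{claim}
\sum_{j=1}^Jt_j\le c\big(J+r'\log(1+J)\big).
\end{equation}

Let $n\ge1$ be the least integer with $2^n>J$, so that
$n\le c\log(1+J)$. The terms with $t_j\le K(1+r'2^{-n})$ contribute at most
$K(J+r')$ in total. If there are other terms, let $t_{j_0}$ be the first of
them. We know that $t_{j_0}\le Kr'$. By (iv), there is $\eta$ such that
$$
|\eta-\xi|\le3/|P_{j_0}|\quad\text{and}\quad
\mu_{P_{j_0}}(\eta)\ge2^{-13nr'}.
$$
For $j>j_0$ we have $R_j\subset P_{j_0}$, and hence (ii) gives
$\theta_{P_j}(\eta)\ge t_j-9$. The mass distribution used at $R_j$ is
$\mu_{P_{j-1}}$. Therefore, repeated application of (iii) yields
$$
1\ge\mu_{P_J}(\eta)\ge2^{-13nr'}\prod_{j>j_0}K^{-1}e^{\gamma(t_j-9)}.
$$
Taking logarithms, we get $\sum_{j>j_0}t_j\le c(J+nr')$, which proves
(\ref{claim}).

Note that $J\le J_m(x)$ and $\sum_m2^mJ_m(x)\le2\A_1f(x)$. It remains to
multiply (\ref{claim}) by $2^m$, sum over $m$, and take the supremum over
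$\xi$ in (\ref{chain}).
\end{proof}

\begin{remark}\label{rem}
For every $q\ge1$,
\begin{equation}\label{BA}
\B f\le c\,q\,\A_qf,
\end{equation}
and so Theorem \ref{main} implies (\ref{intro}). Indeed, let
$\lambda=2\A_qf(x)$. Then $J_m(x)\le(\lambda/2^m)^q$, and in particular
$J_m(x)=0$ when $2^m>\lambda$. Hence
$$
\B f(x)\le q\sum_{2^m\le\lambda}2^m\log(2\lambda/2^m)\le c\,q\lambda.
$$
\end{remark}

\section{Proof of Theorems \ref{strong} and \ref{weak}}
From now on $c$ may depend on $p$. Fix $w\in A_p$, and set
$A=\|w\|_{A_p}$ and $\sigma=w^{-\frac1{p-1}}$. We write $w(E)=\int_Ew$. If
$f=h\sigma$, then $\|f\|_{L^p(w)}=\|h\|_{L^p(\sigma)}$.

\subsection{The choice of $r$}
We have $\|\sigma\|_{A_{p'}}=A^{1/(p-1)}$. By the sharp reverse H\"older
inequality \cite{HP}, there is $u>1$ with $2\le u'\le cA^{1/(p-1)}$ such
that $\av{\sigma}{u,I}\le2\av{\sigma}{1,I}$ for every interval $I$. Let
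$t=(1+p)/2$ and define $r$ by $r'=t'u'$. Then $1<r\le2$ and
\begin{equation}\label{r}
r'\le cA^{\frac1{p-1}}.
\end{equation}
The operators $\A_q$ and $\B$ below correspond to this $r$ and to an
arbitrary sparse family.

For $f=h\sigma$ set
$h_I=\big(\frac1{\sigma(I)}\int_I|h|^t\sigma\big)^{1/t}$. Since
$\frac1r=\frac1t+\frac1{t'u}$, H\"older's inequality gives
$$
\av{f}{r,I}\le\av{h\sigma^{1/t}}{t,I}\,\av{\sigma}{u,I}^{1/t'}
\le2\frac{\sigma(I)}{|I|}h_I.
$$
By the definition of $A$ and the inequality $t<p$, it follows that
\begin{equation}\label{single}
\av{f}{r,I}^p\,w(I)\le2^pA\,\sigma(I)h_I^p\le2^pA\int_I|f|^pw.
\end{equation}

\subsection{Two auxiliary estimates}
For $p=3$ and $q=2$, the next lemma is the $L^r$ version of the estimate for
sparse sums of squares in \cite{CMP,L1}. Other exponents are handled by a
device of Moen \cite{M}.

\begin{lemma}\label{estA}
If $1\le q<p$, then
$$
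\|\A_qf\|_{L^p(w)}\le c(p,q)A^{\max\big(\frac1q,\frac1{p-1}\big)}
\|f\|_{L^p(w)}.
$$
\end{lemma}

\begin{proof}
Let $v=(p/q)'$. By duality, it suffices to show that
\begin{equation}\label{dual}
\sum_{Q\in\Sp}a_Q^q\int_Q\phi w\le
c(p,q)A^{\max\big(1,\frac q{p-1}\big)}\|h\|_{L^p(\sigma)}^q
\end{equation}
whenever $\phi\ge0$ and $\|\phi\|_{L^v(w)}=1$. Let $I=3Q$ and
$\phi_I=\frac1{w(I)}\int_I\phi w$. By (\ref{single}),
\begin{equation}\label{term}
a_Q^q\int_Q\phi w\le2^qA^{q/p}\big(\sigma(I)h_I^p\big)^{q/p}
\big(w(I)\phi_I^v\big)^{1/v}.
\end{equation}

Set $\alpha=\sigma(I)/\sigma(E_Q)\ge1$ and $\beta=w(I)/w(E_Q)\ge1$. Since
$|I|\le6|E_Q|$, H\"older's inequality yields
$$
w(I)\sigma(I)^{p-1}\le6^pA|E_Q|^p\le6^pA\,w(E_Q)\sigma(E_Q)^{p-1}.
$$
Thus $\alpha^{p-1}\beta\le6^pA$, and hence
$$
A^{q/p}\alpha^{q/p}\beta^{1/v}\le
A^{q/p}(6^pA)^{\max\big(\frac q{p(p-1)},\frac1v\big)}
\le cA^{\max\big(\frac q{p-1},1\big)}.
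$$
Insert this in (\ref{term}), sum over $Q$ and apply H\"older's inequality.
The left-hand side of (\ref{dual}) is then at most
$$
cA^{\max\big(1,\frac q{p-1}\big)}
\Big(\sum_{Q}h_{3Q}^p\,\sigma(E_Q)\Big)^{q/p}
\Big(\sum_{Q}\phi_{3Q}^v\,w(E_Q)\Big)^{1/v}.
$$
The sets $E_Q$ are disjoint, so the two sums are bounded by
$\int M_\sigma(|h|^t)^{p/t}\sigma$ and $\int(M_w\phi)^vw$, respectively.
Here $M_\nu$ is the uncentered maximal operator with respect to $\nu\,dx$.
On the line it is bounded on $L^s(\nu)$, $s>1$, uniformly in $\nu$, and
(\ref{dual}) follows.
\end{proof}

The following lemma adapts an argument of Lacey and Scurry \cite{LS}. As in
\cite{L1}, we use Wilson's lemma \cite[Lemma 2.1]{W}: the dyadic intervals
can be split into three classes so that, within each class, any two of the
intervals $3Q$ are nested or disjoint.

\begin{lemma}\label{estB}
We have $\|\B f\|_{L^{p,\infty}(w)}\le cA^{1/p}\|f\|_{L^p(w)}$.
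\end{lemma}

\begin{proof}
Fix $m$ and one of the three classes. Let $\mathcal F$ consist of the
intervals $3Q$, where $Q\in\Sp$ has level $m$ and lies in that class. For
$I\in\mathcal F$, let $n_I(x)$ be the number of $I'\in\mathcal F$ with
$x\in I'\subset I$. By sparseness, the intervals $I'\subset I$ have total
length at most $6|I|$. Therefore,
$$
\int_In_I|f|^r\le6\cdot2^{mr}|I|\le24\int_I|f|^r.
$$
Hence the set $G_I=\{x\in I:n_I(x)\le48\}$ carries at least half of
$\int_I|f|^r$, and so $2^m\le4\av{f\chi_{G_I}}{r,I}$.

The members of $\mathcal F$ containing a given point are nested, which
implies $\sum_{I\in\mathcal F}\chi_{G_I}\le48$. Applying (\ref{single}) to
$f\chi_{G_I}$, and summing over $I$ and over the three classes, we obtain
\begin{equation}\label{Jm}
\int J_m\,w\le cA2^{-mp}\|f\|_{L^p(w)}^p.
\end{equation}

Given $k\in\mathbb Z$, let
$$
U=\bigcup_{m>k}\{J_m\ge1\}\ \cup\ \bigcup_{m\le k}\{J_m>2^{(p+1)(k-m)}\}.
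$$
By (\ref{Jm}) and Chebyshev's inequality,
$w(U)\le cA2^{-kp}\|f\|_{L^p(w)}^p$. Outside $U$,
$$
\B f\le\sum_{m\le k}2^m\log\big(1+2^{(p+1)(k-m)}\big)\le c2^k,
$$
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}
The operator $\C$ is sublinear and bounded on $L^p(w)$ \cite{HY}, so it is
enough to consider bounded $f$ with compact support. Let $Q_0$ contain the
support of $f$. Set $q=\max(1,p-1)$, so that $1\le q<p$ and
$\frac1q\le\frac1{p-1}$. By Theorem \ref{main} and (\ref{BA}),
$$
\|\chi_{Q_0}\C f\|_{L^p(w)}\le
c\|\A_1f\|_{L^p(w)}+cr'\|\A_qf\|_{L^p(w)}.
$$
By Lemma \ref{estA} and (\ref{r}), the right-hand side is at most
$$
c\Big(A^{\max\big(1,\frac1{p-1}\big)}+A^{\frac1{p-1}}A^{\frac1{p-1}}\Big)
\|f\|_{L^p(w)}\le cA^{\max\big(1,\frac2{p-1}\big)}\|f\|_{L^p(w)}.
$$
Letting $Q_0$ increase to $\R$ finishes the proof.

\subsection{Proof of Theorem \ref{weak}}
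We argue in the same way, using Lemma \ref{estB} in place of (\ref{BA}).
This gives
$$
\|\C f\|_{L^{p,\infty}(w)}\le
c\Big(A^{\max\big(1,\frac1{p-1}\big)}+A^{\frac1{p-1}}A^{\frac1p}\Big)
\|f\|_{L^p(w)},
$$
which is the required estimate.

The standard example for the Hilbert transform shows that the exponent is
never less than $1$. For $0<\delta<1$ let $w(x)=|x|^{\delta-1}$ and
$f=\chi_{(0,1)}$. Then $\|w\|_{A_p}\le c/\delta$ and
$\|f\|_{L^p(w)}^p=1/\delta$. On the interval $(-e^{-1/\delta},0)$, whose
$w$-measure is $1/(e\delta)$, we have $\C f\ge|T_0f|>1/\delta$. Hence the
weak type norm is at least $e^{-1/p}/\delta$.

\begin{remark}
Both upper bounds hold for the partial sums $S_nf$ of Fourier series, with
$2\pi$-periodic weights $w\in A_p$. Indeed, Dirichlet's formula gives
$$
\sup_n|S_nf(x)|\le c\,\C(f\chi_{[-2\pi,2\pi]})(x)+c\|f\|_{L^1(-\pi,\pi)}
\qquad(|x|\le\pi),
$$
and the last term contributes at most $cA^{1/p}$ to the operator norm.
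\end{remark}

\subsection{The remaining range}
Hunt's restricted weak type estimate can be written as
\begin{equation}\label{hunt}
|\{\C\chi_F>N^\beta e^{-N}\}|\le ce^N|F|\qquad(N\ge2)
\end{equation}
with $\beta=1$. It follows, for instance, from (\ref{df}) with $s'=N$. We
are not aware of any such estimate with $\beta<1$. By the usual
extrapolation (see \cite{SS}), it would give almost everywhere convergence
of Fourier series in a class strictly larger than $L\log L$. Convergence in
$L\log L$ itself was announced only recently \cite{O}.

\begin{proposition}\label{barrier}
Let $1<p<\infty$ and $\alpha\ge1$, and suppose that
$\|\C\|_{L^p(w)\to L^{p,\infty}(w)}\le c\|w\|_{A_p}^\alpha$ for all
$w\in A_p$. Then (\ref{hunt}) holds with
$\beta=(p-1)\big(\alpha-\frac1p\big)$. In particular, $\beta<1$ if
$\alpha<\frac1p+\frac1{p-1}$.
\end{proposition}

\begin{proof}
Let $0<|F|<\infty$ and $f=e^N\chi_F$. Set
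$$
\rho=(Mf)^{1-1/N},\qquad\sigma=Nf+\rho,\qquad w=\sigma^{1-p}.
$$
By the Coifman--Rochberg theorem \cite{CR}, $M\rho\le cN\rho$. Also,
$Mf\le e\rho$ because $Mf\le e^N$. Hence $M\sigma\le cN\sigma$, and
therefore $\|w\|_{A_p}\le cN^{p-1}$. Since $\sigma\ge Nf$, we have
$\int f^pw\le N^{1-p}e^N|F|$. The assumption now gives
$$
w(\{\C f>N^\beta\})\le cN^{-\beta p+\alpha p(p-1)+1-p}e^N|F|=ce^N|F|.
$$
Almost everywhere on $\{Mf\le1\}$ we have $f=0$ and $w\ge1$, while
$|\{Mf>1\}|\le ce^N|F|$. This proves (\ref{hunt}).
\end{proof}

Thus, unless the power $\beta=1$ in (\ref{hunt}) can be lowered, the
exponent in Theorem \ref{weak} is optimal for every $1<p<\infty$, and
(\ref{conj}) fails for $1<p<\frac{3+\sqrt5}2$.

\end{document}
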